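# Classification of Multicomponent Two-Dimensional Lattices via Characteristic Lie Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattices $u_{n,xy}=\Gamma_n(u_{n,x},u_{n,y})$ in which $u_n$ has $m$ components and the bilinear map $\Gamma_n$ depends on $u_{n+1},u_n,u_{n-1}$. We prove that, up to point transformations, the nondegenerate lattices with Darboux integrable open reductions are the Ferapontov–Shabat–Yamilov lattices over unital associative algebras of dimension $m$. Finite dimensionality of one characteristic ring of one long reduction already forces this form, away from the ends. The case $m=1$ is the classification of Habibullin and Poptsova.

## 1 Introduction

This article deals with the lattices
$$u_{n,xy}=\Gamma_n(u_{n,x},u_{n,y}).\tag{1.1}$$
The field $u_n$ takes values in a domain of $V_n=\mathbb C^m$. The bilinear map $\Gamma_n:V_n\times V_n\to V_n$ is holomorphic in $u_{n+1},u_n,u_{n-1}$ and may depend on $n$.

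Let $B_n^\pm(\delta,\xi,\eta)$ be the derivative of $\Gamma_n(\xi,\eta)$ with respect to $u_{n\pm1}$ in the direction $\delta$. These are tensors under point transformations $v_n=\varphi_n(u_n)$. We call the lattice *nondegenerate* if the linear maps
$$\delta\mapsto B_n^\pm(\delta,\xi,\eta),\qquad \eta\mapsto B_n^\pm(\delta,\xi,\eta)$$
are invertible for generic values of the other variables. For $m=1$ and $\Gamma_n=\alpha\,\xi\eta$ this means $\partial\alpha/\partial u_{n\pm1}\not\equiv0$.

Freezing the field at two sites, say $0$ and $N+1$, gives the open chain
$$u_0=\mathrm{const},\qquad u_{n,xy}=\Gamma_n(u_{n,x},u_{n,y})\quad(1\le n\le N),\qquad u_{N+1}=\mathrm{const}.\tag{1.2}$$

**Definition 1.1** (cf. [1]). The lattice (1.1) is *integrable* if all its open chains are Darboux integrable.

Habibullin and Poptsova [1] showed that for $m=1$ the only integrable autonomous lattice is the one found by Ferapontov [2] and by Shabat and Yamilov [3]. The classification was later extended to scalar quasilinear lattices [4, 5, 6] and to another scalar class [7]; the present state is reviewed in [8]. Integrals and general solutions of the scalar chains are given in [9, 10]. All these works concern one field per site, and their classification method solves differential equations for scalar coefficients. We solve the problem of [1] for every number of components.

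**Theorem 1.2.**

(a) *Let (1.1) be nondegenerate. Suppose that for one chain (1.2) with $N\ge25$ the characteristic ring in the $y$-direction has finite dimension. Then near a generic point there are a unital associative algebra $A$ of dimension $m$ and $A$-valued coordinates $v_n=\varphi_n(u_n)$ in which the equations with $13\le n\le N-12$ read*
$$v_{n,xy}=v_{n,x}(v_n-v_{n-1})^{-1}v_{n,y}-v_{n,y}(v_{n+1}-v_n)^{-1}v_{n,x}.\tag{1.3}$$
*In particular, a nondegenerate integrable lattice has this local form on every finite interval of $n$.*

(b) *For every such $A$ the lattice (1.3) is nondegenerate and integrable.*

(c) *Two lattices (1.3) are locally point equivalent if and only if their algebras are isomorphic.*

Formula (1.3) is the natural non-abelian version of the scalar lattice, and (b) follows by the known factorization technique [10, 11]. The main result is (a), where no algebraic structure is assumed in advance.

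Correspondences between multicomponent integrable equations and algebras go back to Svinolupov [12]. Two other ideas have guided our proof: the Lie algebra attached to a Darboux integrable system in [13], and the origin of associative algebras in root gradings of type $A$ [14]. The results of these papers are not used.

In Section 2 we turn the characteristic ring into a finite-dimensional Lie algebra. In Section 3 we find $\mathfrak{sl}_2$-triples in it and obtain the algebra $A$. In Section 4 we determine $\Gamma_n$. Section 5 proves (c) and shows that nondegeneracy in $\delta$ alone is not enough. Part (b) is proved in the Appendix.

## 2 Characteristic Lie rings

On functions of $u,u_x,u_{xx},\dots$ we have $D_y=\sum_nY_n(u_{n,y})$. The vector fields $Y_n(\eta)$ are linear in $\eta\in V_n$ and are determined by
$$Y_n(\eta)u_k=\delta_{nk}\eta,\qquad [D_x,Y_n(\eta)]=-Y_n(\Gamma_n(u_{n,x},\eta)).\tag{2.1}$$
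Clearly $[Y_n,Y_k]=0$ for $|n-k|\ge2$. The characteristic ring $R(y,N)$ is the span of these fields and their multiple commutators over functions of the dynamical variables. A chain is Darboux integrable if and only if $R(y,N)$ and its analogue $R(x,N)$ have finite dimension [15].

In Sections 2–4 we assume the hypotheses of Theorem 1.2(a). Write $u^l$, $1\le l\le mN$, for the coordinates of $u$, and sum over repeated indices.

**Lemma 2.1.** *The ring has a basis $Z_1,\dots,Z_d$, consisting of the $mN$ fields $Y_n(\eta)$ with $Z_lu^k=\delta_l^k$ and of commutators annihilating $u$, such that*
$$[Z_i,Z_j]=c_{ij}^k(u)Z_k,\qquad [D_x,Z_i]=u_x^l\,b_{li}^k(u)Z_k .$$

*Proof.* Let $L_r$ be the span of the commutators of length at most $r$ over meromorphic functions of $u$ alone. Induction with the Jacobi identity gives $[D_x,L_r]\subset\sum_l u_x^lL_r$.

Take a basis of $L_r$, and consider the linear relations among its elements over functions of all dynamical variables. The space of relations is stable under $\operatorname{ad}D_x$. Hence, for the entries $\lambda$ of its reduced echelon basis, each $D_x\lambda$ is a polynomial in these entries and $u_x$, with coefficients depending on $u$. Comparing the highest derivatives shows that the entries depend only on $u$. So there are no relations, and the spaces $L_r$ stabilize. ∎

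Fix a generic point $o$ of a jet space of high order. Let $M$ be the germ at $o$ of the integral manifold of $Z_1,\dots,Z_d$.

A *symmetry* is a vector field $X$ on $M$ that preserves each distribution $\{Y_n(\eta)\}$. Thus $[X,Y_n(\eta)]=Y_n(\rho_n(X)\eta)$ for a matrix function $\rho_n(X)$, and
$$\rho_n(X)\eta=-Y_n(\eta)Xu_n,\qquad Y_k(\eta)Xu_n=0\quad(k\ne n),\tag{2.2}$$
$$\rho_n([X,X'])=X\rho_n(X')-X'\rho_n(X)+[\rho_n(X),\rho_n(X')].\tag{2.3}$$

**Lemma 2.2.** *Every vector of $T_oM$ extends to a symmetry $\zeta$ with*
$$\rho_n(\zeta)=-\Gamma_n(\zeta u_n,\cdot)\quad\text{for all }n.\tag{2.4}$$
*If $\zeta u_n$ vanishes at $o$, it vanishes identically.*

*Proof.* Put $\nabla_{Z_i}\zeta=[Z_i,\zeta]+\zeta(u^l)b_{li}^kZ_k$. This is a connection along the distribution spanned by the $Z_i$, and $\nabla D_x=0$. By the Jacobi identity its curvature $K_{ij}$ annihilates every $\zeta$ with $\zeta u=0$. Therefore $0=K_{ij}D_x=u_x^lK_{ij}Z_l$.

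The coefficients of $K_{ij}Z_l$ in our basis depend only on $u$, so $K_{ij}=0$. Take for $\zeta$ the parallel extension of the given vector. Then (2.4) follows from (2.1). The last assertion follows from the linear homogeneous equations for $\zeta u_n$ given by (2.2) and (2.4). ∎

Let $X_n(\xi)$ be this extension of $Y_n(\xi)|_o$. It annihilates $u_k$ and commutes with $Y_k$ for $k\ne n$.

Let $\mathfrak g$ be the Lie algebra of all symmetries and $\mathfrak s$ the subalgebra of those vanishing at $o$. We regard $V_n$ as an $\mathfrak s$-submodule of $\mathfrak g/\mathfrak s=T_oM$. An element $X\in\mathfrak s$ acts on it by $\rho_n(X)(o)$. Let $\mathfrak m_n\subset\mathfrak g$ be the preimage of $V_n$.

**Lemma 2.3.** *The algebra $\mathfrak g$ is finite-dimensional, and $\mathfrak s$ is the Lie algebra of a connected algebraic group $S$ of automorphisms of $\mathfrak g$.*

*Proof.* We use the Tanaka–Spencer criterion ([16]; see also [17]). Consider a bracket-generating distribution with constant symbol and a prescribed algebra of degree zero derivations of the symbol. Its symmetry algebra is finite-dimensional if no prescribed derivation has rank one on the generating component and annihilates all the other components.

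Here the symbol is constant by Lemma 2.2, and the derivations preserve each $V_n$. A derivation of the forbidden kind would act on a single $V_n$. Its image would contain some $\delta\neq0$ commuting in the symbol with $V_{n\pm1}$. But $[Y_n(\delta),Y_{n\pm1}(\eta)]$ annihilates $u$ and sends $u_{n\pm1,x}$ to $B^{\mp}_{n\pm1}(\delta,u_{n\pm1,x},\eta)$. This is nonzero for generic $\eta$ and an interior neighbour $n\pm1$. So the criterion applies.

Let $S$ be the identity component of the group of automorphisms of $\mathfrak g$ preserving $\mathfrak s$ and all $\mathfrak m_n$. It acts on the locally homogeneous space $M$, fixing $o$ and preserving the distributions. Hence its Lie algebra is $\mathfrak s$. ∎

Write $\mathfrak s=\mathfrak r\ltimes\mathfrak v$, where $\mathfrak v$ corresponds to the unipotent radical and $\mathfrak r$ to a reductive subgroup $R$. Let $\mathfrak c$ be the centre of $\mathfrak r$.

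For an interval $J$ let $\mathfrak p_J$ be the subalgebra generated by the $\mathfrak m_n$, $n\in J$. Its orbit $M_J$ through $o$ is swept out by the flows of the $Y_n$, $n\in J$. We shall often use that $\mathfrak p_J/\mathfrak s$ is spanned by the multiple commutators of any chosen lifts of these $V_n$.

The *depth* of a site $n$ is $\min(n,N+1-n)$. When working with a few adjacent sites we renumber them $-1,0,1,2$. Every statement has a *mirror* version under $n\to-n$.

**Lemma 2.4.**

(i) *For $\delta\in V_0$ and $\xi\in V_1$ there is $H_0(\delta,\xi)\in\mathfrak s$ with $H_0u_k\equiv0$ for $k\ne0,1$. It acts as $B_0^+(\xi,\delta,\cdot)$ on $V_0$ and as $-B_1^-(\delta,\xi,\cdot)$ on $V_1$.*

(ii) *Let the sites $0,1$ have depth at least $2$, and let $e\in V_0$ be generic. For all $\delta,\xi$ there is $F\in\mathfrak s$ annihilating $e$ and all $V_k$ with $k\ge1$, such that for every lift $\hat e\in\mathfrak m_0$ of $e$*
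$$[\hat e,F]\in\mathfrak s,\qquad [\hat e,F]\big|_{V_1}=B_1^-(\delta,\xi,\cdot).\tag{2.5}$$

*Proof.* (i) By (2.2), $[X_0(\delta),X_1(\xi)]u$ vanishes at $o$. Subtract from this commutator the field $\zeta$ of Lemma 2.2 with the same value at $o$. Since $\zeta u\equiv0$, formulas (2.3) and (2.4) give the stated action. They also give
$$\rho_1(H_0)=-B_1^-(X_0(\delta)u_0,\xi,\cdot)\quad\text{on }M_{\{-1,0\}}.\tag{2.6}$$

(ii) Put $F=[X_{-1}(\xi_{-1}),H_0(\xi_0,\xi)]$. It lies in $\mathfrak s$ because $H_0$ annihilates $V_{-1}$. We have $\rho_k(F)\equiv0$ for $k\ge2$. On $M_{\{-1,0\}}$,
$$\rho_1(F)=-B_1^-(X_{-1}X_0u_0,\xi,\cdot).$$
The function $X_{-1}X_0u_0$ vanishes at $o$. Its derivative along $Y_0(e)$ there is $X_{-1}\Gamma_0(X_0u_0,e)=B_0^-(\xi_{-1},\xi_0,e)$. By nondegeneracy this can be made equal to $-\delta$.

Again by nondegeneracy, adding a suitable $H_{-1}$ to $F$ makes $Fe=0$. This does not change $\rho_k(F)$ for $k\ge1$. Now (2.5) follows from (2.3). ∎

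In particular, the operator (2.5) can be chosen invertible.

## 3 Method of test elements

The elements $H_n$ and $F$ take the place of the test sequences of [1]. We use the following notation.

- $E\subset\mathfrak g/\mathfrak p_0$ is the $\mathfrak p_0$-submodule generated by $V_1$.
- $W:E\to V_1$ is the map $X\mapsto(Xu_1)(o)$. It is the identity on $V_1$.
- $\mathfrak a=\{X\in\mathfrak p_0:\ Xu_k\equiv0\text{ for }k\ge1\}$. It contains all $X_0(\xi)$, so $\mathfrak p_0=\mathfrak a+\mathfrak s$. By (2.2), $W\circ\operatorname{ad}X=0$ for $X\in\mathfrak a$.
- $\mathfrak i$ is the ideal of $\mathfrak p_0$ formed by the fields vanishing on $M_0$. It contains all $H_1$, since they commute with $Y_0$ and vanish at $o$.
- $\mathcal A\subset\operatorname{End}V_1$ is the unital associative algebra generated by $\mathfrak i$.
- $\bar V_n=V_n/\mathfrak vV_n$ is the largest semisimple quotient of $V_n$.

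For $|k|\ge2$ and any symmetry $X$, the function $\rho_k(X)$ is constant on $M_0$ by (2.2). Hence $X\mapsto\rho_k(X)(o)$ is a representation of $\mathfrak p_0$.

### 3.1 Positivity of weights

**Lemma 3.1.** *Let the sites $0,1$ have depth at least $2$. Then $\bar V_1=V_1/(\operatorname{rad}\mathcal A)V_1$ is a direct sum of matrix algebras. The operators $B_1^-(\delta,\xi,\cdot)$ induce all its left multiplications, and the operators $B_1^+(\delta,\xi,\cdot)$ all its right multiplications.*

*Proof.* Let $\mathcal E\subset\operatorname{End}E$ be the unital algebra generated by $\mathfrak i$. It preserves each subspace $gV_1$, where $g$ runs over the connected group generated by $\mathfrak p_0$. These subspaces span $E$. The rank of an idempotent of $\mathcal E$ on $gV_1$ does not depend on $g$. So the kernel of $\mathcal E\to\mathcal A$ has no nonzero idempotents and is nilpotent.

Thus $\mathfrak p_0$ acts by derivations on $\mathcal E/\operatorname{rad}\mathcal E=\mathcal A/\operatorname{rad}\mathcal A$. The element $F$ acts trivially, since it annihilates $V_1$. Therefore so does $[\hat e,F]$. By (2.5), the operators $B_1^-$ commute with $\mathcal A$ on $V'=V_1/(\operatorname{rad}\mathcal A)V_1$.

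Write $V'=\bigoplus U_j\otimes U_j'$, with $\mathcal A$ acting as $\bigoplus\operatorname{End}U_j'$. The operators $B_1^+$ lie in $\mathcal A$. By nondegeneracy, both families $B_1^\pm$ send a generic vector onto all of $V'$. This forces $\dim U_j=\dim U_j'$, and the two families fill $\bigoplus\operatorname{End}U_j'$ and $\bigoplus\operatorname{End}U_j$.

The summands are therefore irreducible $\mathfrak s$-modules. Since $\operatorname{rad}\mathcal A$ annihilates every irreducible quotient of $V_1$, we have $V'=\bar V_1$. ∎

**Lemma 3.2.** *For each site $n$ of depth at least $4$ there are $t_n^\pm\in\mathfrak c$ with rational eigenvalues, positive on $V_n$, such that $t_n^-V_k=0$ for $k>n$ and $t_n^+V_k=0$ for $k<n$.*

*Proof.* We construct $t_1^-$. Let $\mathfrak n$ be the ideal of $\mathfrak p_0$ on which $\rho_k(\cdot)(o)=0$ for all $k\ge2$, and put $\mathfrak k=\mathfrak n\cap\mathfrak s$. Then $\mathfrak n=\mathfrak a+\mathfrak k$.

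Let $\chi_i$ be the traces of $\mathfrak s$ on the composition factors of $V_1$. Call a factor *null* if its trace vanishes on $\mathfrak s\cap[\mathfrak n,\mathfrak n]$. By Lemma 3.1 and (2.5), the summands of $\bar V_1$ are not null.

*Step 1. There is a rational $t\in\mathfrak c\cap\mathfrak k$ that is nonnegative on $V_1$ and positive on all factors that are not null.* This step needs only the depth assumption of Lemma 3.1.

A character of $\mathfrak s$ coming from $S$ vanishes on $\mathfrak k$ as soon as it vanishes on $\mathfrak c\cap\mathfrak k$. So by the Farkas lemma it suffices to prove the following: if $\sum n_i\chi_i=0$ on $\mathfrak k$ with integers $n_i\ge0$, then every factor with $n_i>0$ is null.

Choose a basis of $V_1$ adapted to a composition series. For $g\in GL(E)$ let $\phi_i(g)$ be the determinant of the $i$-th diagonal block of $Wg|_{V_1}$. If $a$ and $s$ belong to the groups generated by $\mathfrak a$ and $\mathfrak k$, then $Was|_{V_1}=s|_{V_1}$. Hence $\prod\phi_i^{n_i}=1$ on the Zariski closure of the group generated by $\mathfrak n$.

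A nowhere vanishing regular function on a connected algebraic group, equal to $1$ at the identity, is a character [18]. So for $n_i>0$ the trace $\chi_i|_{\mathfrak k}$ extends to a character of $\mathfrak n$, and the factor is null.

*Step 2. There are no null factors.* Apply Step 1 at the site $0$. We get $t$ that is zero on $V_k$ for $k\ge1$, nonnegative on $V_0$ and positive on $\bar V_0$. Grade $\mathfrak p_0$ by $t$. Then:

- elements of negative weight lie in $\mathfrak s$;
- elements of nonzero weight lie in $\mathfrak n$;
- the positive part $\mathfrak m_0^+$ of $\mathfrak m_0$, together with $\mathfrak s$, generates $\mathfrak p_0$.

Suppose that a null factor exists. Intersect $V_1$ with a composition series of $E$. We obtain an irreducible $\mathfrak p_0$-module $E'$ containing a subquotient $V'$ of $V_1$ in which that factor occurs.

The image of $\mathfrak p_0$ in $\mathfrak{gl}(E')$, enlarged by the scalars, is the Lie algebra of a reductive group containing the image of $R$. Choose compatible compact forms of these two groups and an invariant Hermitian metric. Let $x_j$ be an orthonormal basis of the image of $\mathfrak m_0^+$, and put $h=\sum[x_j,x_j^*]$.

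The $x_j^*$ have negative weight, so they come from $\mathfrak s$ and annihilate $V'$. The operator $h$ is $R$-invariant, so it has an $R$-invariant preimage in $\mathfrak m_0\cap[\mathfrak n,\mathfrak n]$. The module $V_0$ has no trivial composition factor, because $B_0^-(\delta,\xi,\cdot)$ can be invertible. Hence this preimage lies in $\mathfrak s$.

Thus $h$ preserves $V'$ and has trace zero on a composition factor of $V'$. On the other hand, $h$ is Hermitian and $\langle hv,v\rangle=-\sum|x_jv|^2$ for $v\in V'$. So the common kernel of the $x_j$ in $V'$ is nonzero.

This kernel is $\mathfrak s$-invariant: elements of $\mathfrak s$ of weight zero normalize $\mathfrak m_0^+$, and those of nonzero weight annihilate $V_1$. It is therefore $\mathfrak p_0$-invariant, and $V'=E'$. Then $F$ vanishes on $E'$, and so does $[\hat e,F]$. This contradicts the invertibility of (2.5). ∎

### 3.2 The Levi subalgebra

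Let $J=[4,N-3]$. A sum of the $t_n^-$ with rapidly decreasing positive coefficients gives $t\in\mathfrak c$ that is positive on all $V_n$, $n\in J$. It is then positive on $\mathfrak p_J/\mathfrak s$.

By Mostow's theorem [19], $\mathfrak p_J$ has an $R$-invariant semisimple Levi subalgebra $\mathfrak l$. Grade it by $t$. The parabolic subalgebra $\mathfrak q=\mathfrak l^{\le0}$ lies in $\mathfrak s$. Elements of $\mathfrak s$ of nonzero weight lie in $\mathfrak v$. It follows that $\mathfrak q$ is exactly the projection of $\mathfrak s$ to $\mathfrak l$.

Mark the nodes of the Dynkin diagram of $\mathfrak l$ that do not belong to $\mathfrak l^0$. For a marked node $\nu$, let $\mathfrak l_{\pm\nu}$ be the irreducible $\mathfrak l^0$-modules generated by the root vectors of $\pm\nu$. Call two marked nodes *linked* if they are joined by a path containing no other marked node.

Let $V_n^{\mathfrak l}$ be the image of $V_n$ in $\mathfrak l/\mathfrak q$. It is a $\mathfrak q$-submodule, so with each root it contains all marked simple roots in the support of that root. These images generate $\mathfrak l$ modulo $\mathfrak q$. Hence each marked node belongs to some $V_n^{\mathfrak l}$. By Lemma 3.2 this $n$ is unique, and we call it the *label* of the node. The projection $\mathfrak q_n$ of $\mathfrak p_n$ is the parabolic subalgebra obtained by unmarking the nodes of label $n$.

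If $n,n+1\in J$, every node $\nu$ of label $n+1$ is linked to a node of label $n$. Otherwise $\mathfrak l_\nu$ would be a $\mathfrak q_n$-submodule of $\mathfrak l/\mathfrak q_n$. Then $F$, and hence $[\hat e,F]$, would vanish on it, contrary to (2.5). The mirror statement holds too.

Now let $n$ have depth at least $8$. Any node $\nu_n$ of label $n$ lies in a sequence $\nu_{n-4},\dots,\nu_{n+4}$ of consecutively linked nodes with distinct labels. Its component of the diagram has at least nine nodes, so it is of classical type. In type $D$ the tips of the fork can occur only among the first two or the last two terms.

Therefore the part of the diagram strictly between $\nu_{n-2}$ and $\nu_{n+2}$ is a string of type $A$, whose only marked nodes are $\nu_{n-1},\nu_n,\nu_{n+1}$. It corresponds to matrices with four diagonal blocks, of sizes $k_{n-1},\dots,k_{n+2}$, and $\mathfrak l_{\nu_j}$ is the block $(j,j+1)$.

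Let $\mathfrak l_n^\pm$ be the sum of the $\mathfrak l_{\pm\nu}$ over all nodes of label $n$. The description above shows that $V_n^{\mathfrak l}\cong\mathfrak l_n^+$. In particular this module is semisimple.

Choose the lift $\hat e$ in (2.5) with $\mathfrak l$-component $\sum x_\nu\in\mathfrak l_n^+$. The ideal $[\mathfrak p_J,\operatorname{rad}\mathfrak p_J]$ acts nilpotently on $\mathfrak g$, so its intersection with $\mathfrak s$ lies in $\mathfrak v$. Hence
$$[\hat e,F]\equiv\sum_\nu[x_\nu,y_\nu]\pmod{\mathfrak v},\tag{3.1}$$
where $y_\nu$ is the component of $F$ in $\mathfrak l_{-\nu}$. This has two consequences.

First, (3.1) acts on $\mathfrak l_{\nu_{n+1}}$ as left multiplication by $-y_{\nu_n}x_{\nu_n}$. Invertibility gives $k_{n+1}\le k_n$, and the mirror argument gives $k_n=k_{n+1}$.

Second, Lemma 3.1 and (3.1) give
$$\dim\bar V_{n+1}\le\dim\mathfrak l_n^-=\dim V_n^{\mathfrak l}\le\dim\bar V_n .$$
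Together with the mirror inequality this shows that $\bar V_n=V_n^{\mathfrak l}$ at depth at least $8$.

Let $e_n\in\mathfrak l_n^+$ and $f_n\in\mathfrak l_n^-$ be the sums of the identity matrices of the square blocks, and put $h_n=[e_n,f_n]$. These are $\mathfrak{sl}_2$-triples. The $h_n$ lie in $\mathfrak s$ and commute, and at depth at least $9$
$$h_n=2\ \text{ on }\bar V_n,\qquad h_n=-1\ \text{ on }\bar V_{n\pm1}.\tag{3.2}$$

Some combination of the $t_k^-$ with $k<n$ and the $t_k^+$ with $k>n$ vanishes on $V_n$ and is positive on all other $V_k$, $k\in J$. Its centralizer in $\mathfrak p_J$ lies in $\mathfrak p_n$, so $\mathfrak l_n^+\subset\mathfrak p_n$.

Finally, $\mathfrak l_n^-$ has negative weights for both $t_n^\pm$. Hence it annihilates $V_k$ for $k\ne n$. It follows that $h_nV_k=0$ for $|k-n|\ge2$, since $\rho_k(\cdot)(o)$ is a representation of $\mathfrak p_n$.

### 3.3 The associative algebra

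**Lemma 3.3.** *If the site $0$ has depth at least $9$, then $h_0=-1$ on $V_{\pm1}$.*

*Proof.* Since $f_0$ annihilates $V_1\subset E$, the eigenvalues of $h_0$ on $V_1$ are nonpositive integers.

Suppose that $h_0v=0$ for some $v\in V_1$. For $x\in\mathfrak l_0^+$ the vector $xv$ has weight $2$, and $f_0^2xv=f_0[f_0,x]v=0$. Hence $xv=0$. So the right-hand side of (3.1) annihilates $v$. It can be chosen invertible on $V_1$, and therefore $v=0$.

In the $\mathfrak{sl}_2$-module $\mathfrak i$, every vector of negative weight lies in $[f_0,\mathfrak i]$, and $[f_0,\mathfrak i]$ annihilates $V_1$. So $\mathcal A$ has only nonnegative weights. By (3.2), Lemma 3.1 and Nakayama's lemma, the $(-1)$-eigenspace generates $V_1$ over $\mathcal A$. Hence no eigenvalue is less than $-1$. ∎

**Lemma 3.4.** *Let the site $n$ have depth at least $11$. For generic $\xi$, the spaces*
$$\mathcal A_n^\pm=\{B_n^\pm(\delta,\xi,\cdot):\ \delta\in V_{n\pm1}\}$$
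*are unital algebras of dimension $m$, independent of $\xi$, and each is the commutant of the other. Moreover, $h_n=2$ on $V_n$.*

*Proof.* Take $n=1$. The space $[e_0,\mathfrak i]$ annihilates $V_1$. For its components of nonzero weight this holds because $h_0$ is scalar on $V_1$. Its component of weight zero lies in $[f_0,\mathfrak i]$.

Thus $e_0$ belongs to the $\mathfrak s$-submodule
$$\mathfrak b=\{X\in\mathfrak p_0:\ [X,\mathfrak i]\,V_1=0\}.$$
By Lemma 3.3, $V_0$ is the $(-1)$-eigenspace of $h_{-1}$ in $\mathfrak p_0/\mathfrak s$, so $e_0\in\mathfrak m_0$. Its class generates $\bar V_0$, and hence $V_0$. Therefore every $e\in V_0$ has a lift $\hat e\in\mathfrak b$, and then $[\hat e,F]\in\mathfrak b$. By (2.5), all $B_1^-(\delta,\xi,\cdot)$ commute with $\mathcal A$.

Let $\eta\in V_1$ be generic. If $a\in\mathcal A$ and $a\eta=0$, then $aB_1^-(\delta,\xi,\eta)=0$ for all $\delta$, so $a=0$. Also $\mathcal A\eta=V_1$. Thus $V_1$ is a free $\mathcal A$-module of rank one. Counting dimensions shows that $\mathcal A=\mathcal A_1^+$ and that its commutant is $\mathcal A_1^-$.

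The semisimple element $h_1-h_{-1}$ acts trivially on $V_0$, and hence on $\mathfrak p_0/\mathfrak s$. Its centralizer is transitive on $M_0$, so it belongs to $\mathfrak i$. As $h_{-1}V_1=0$, we get $h_1|_{V_1}\in\mathcal A$. By (3.2), $h_1|_{V_1}-2\in\operatorname{rad}\mathcal A$. This operator is both nilpotent and semisimple, so it is zero. ∎

**Corollary 3.5.** *If the sites $0,1$ have depth at least $11$, then $\dim E=2m$.*

*Proof.* The module $E$ is obtained from $V_1$ by applying lifts of $V_0$ of $h_0$-weight $2$. So its weights are among $-1,1,3,\dots$, and the $(-1)$-eigenspace is $V_1$. The weights of an $\mathfrak{sl}_2$-module are symmetric about zero. ∎

## 4 Finding the maps $\Gamma_n$

Let the sites $0,1$ have depth at least $11$, and put $A=\mathcal A_1^-$. The algebra $\mathfrak a$ is transitive on $M_0$, normalizes $\mathfrak i$ and has $\rho_1=0$. So $\mathcal A$ and its commutant $A$ are the same at all points of $M_0$.

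Fix a generic $\xi\in V_1$ and freeze $u_1,u_2$. Put
$$z(u_0)=\Gamma_1(\xi,\cdot)-\Gamma_1(\xi,\cdot)|_o .$$
Since $dz=B_1^-(\cdot,\xi,\cdot)$, the function $z$ is an $A$-valued coordinate for $u_0$.

**Lemma 4.1.** *Every $X\in\mathfrak p_0$ satisfies on $M_0$*
$$Xz=b+az+z\rho_1(X),\qquad\rho_1(X)=\alpha+\beta z,\tag{4.1}$$
*with constant operators $a,b,\alpha,\beta$ and $\beta\in A$. If $\rho_1(X)=0$, then $a,b\in A$. Moreover, $B_1^+$ does not depend on $u_0$.*

*Proof.* For $q\in M_0$ let $\iota_q\eta\in E$ be the class of a symmetry whose value at $q$ is $Y_1(\eta)$. Expanding $[X,Y_1(\eta)]$ modulo $TM_0$ gives
$$\iota\,\rho_1(X)=X\iota+(\operatorname{ad}X)\,\iota .\tag{4.2}$$

The functions $u_1$ and $X_1(\xi)u_1$ are annihilated by $Y_0$. Their derivatives along any symmetry are therefore constant on $M_0$, and define a linear map $E\to V_1\oplus V_1$. It sends $\iota_q\eta$ to $(\eta,\Gamma_1(\xi,\eta))$. The map is onto, and by Corollary 3.5 it is bijective.

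Thus $\iota=\binom1z$ in suitable coordinates, and the two rows of (4.2) give (4.1). Each homogeneous part of $Xz$ takes values in $A$. Evaluating these parts at $z=1$ gives the assertions about $a,b,\beta$.

For $X=H_1$ we have $Xz=0$, so $\beta=0$. On $M_0$ the function $\rho_1(H_1)$ equals $B_1^+$ with constant first two arguments. Hence $B_1^+$ is independent of $u_0$. ∎

**Lemma 4.2.** *Let the site $0$ have depth at least $12$. In the coordinate $z$, near a generic point,*
$$\Gamma_0(\xi,\eta)=\xi\,(z-c)^{-1}\eta,\tag{4.3}$$
*where $c\in A$ is independent of $u_0$ and $u_{-1}\mapsto c$ is a local isomorphism.*

*Proof.* The fields $H_{-1}$ have $\rho_1=0$, so by (4.1) they act on $z$ by left multiplications. By Lemma 3.4, $\mathcal A_0^-$ then consists of all left multiplications in $A$, and $\mathcal A_0^+$ of all right multiplications.

Write $X_0(\delta)z=b+az$ with $a,b\in A$. By (2.6) and (4.1),
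$$H_0(\delta,\xi)z=z\alpha'-zaz\quad\text{for some }\alpha'\in A .$$

Let $z'$ be the mirror coordinate, built from $\Gamma_{-1}$. All fields $X_0$ and $H_0$ have $\rho_{-1}=0$, so they are affine in $z'$. One of the $H_0$ has the identity as its linear part. It is the Euler field of $z'$, and by (4.1) it equals $z-z\gamma z$ with $\gamma\in A$. It commutes with $H_0(\delta,\xi)$, which is linear in $z'$. The quadratic terms of this commutator give $a=\alpha'\gamma$.

By (2.2) and (2.4), left multiplication by $a$ is $\Gamma_0(\delta,\cdot)$ at $z=0$. The coordinate $z$ does not involve $u_{-1}$. So for generic $\delta$ the map $u_{-1}\mapsto a$ is a local isomorphism, by nondegeneracy. At a generic point $a$ is therefore invertible, and so is $\gamma$.

The coordinate $w=z(1-\gamma z)^{-1}$ turns $z-z\gamma z$ into the Euler field. Hence $z'$ is a linear function of $w$. In this coordinate
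$$X_0(\delta)w=(1+w\gamma)\bigl(aw+b(1+\gamma w)\bigr).$$
The quadratic term $w\gamma(a+b\gamma)w$ must vanish. So $a=-b\gamma$, and $X_0(\delta)z=a(z-c)$ with $c=\gamma^{-1}$.

Now the relation $Y_0(\eta)X_0z=\Gamma_0(X_0z,\eta)$ gives (4.3). The last assertion follows from the nondegeneracy of $B_0^-$. ∎

*Proof of Theorem 1.2(a).* At the site $n=N-11$ take $v_n=z$ and $v_{n-1}=c(u_{n-1})$, with the fields to the right frozen. By Lemmas 4.1 and 4.2,
$$\Gamma_n(\xi,\eta)-\xi(v_n-v_{n-1})^{-1}\eta\quad\text{is independent of }u_{n-1}.\tag{4.4}$$
We proceed to the left, moving the base point slightly when genericity requires it.

Suppose that (4.4) holds at the site $1$. Then $\mathcal A_1^-\cong A$, and the coordinate $z$ differs from $(v_0-v_1)^{-1}$ by a transformation $z\to gz+b$. Such transformations preserve the form (4.3), so we may take $z=(v_0-v_1)^{-1}$.

Substitute this into $z_{xy}=z_x(z-c)^{-1}z_y$, with $v_1$ frozen. For generic $u_{-1}$ the element $c$ is invertible, and
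$$z-z(z-c)^{-1}z=(z^{-1}-c^{-1})^{-1}.$$
We obtain
$$\Gamma_0(\xi,\eta)=\xi(v_0-v_{-1})^{-1}\eta+\eta(v_0-v_1)^{-1}\xi,\qquad v_{-1}:=v_1+c^{-1}.\tag{4.5}$$

It remains to show that $v_{-1}$ does not depend on $u_1$. Put $r=(v_0-v_{-1})^{-1}$. Let $\partial$ and $\partial'$ be derivatives with respect to $u_{-1}$ and $u_1$. Lemma 4.1, applied at the site $0$, gives $\partial\partial'r=0$, that is,
$$\partial\partial'v_{-1}+(\partial v_{-1})\,r\,(\partial'v_{-1})+(\partial'v_{-1})\,r\,(\partial v_{-1})=0 .$$
As $v_0$ varies, $r$ fills an open set, so the part linear in $r$ vanishes identically. Choose $\partial$ with $\partial v_{-1}=1$ and put $r=1$. This gives $\partial'v_{-1}=0$.

Hence $v_{-1}$ is a coordinate for $u_{-1}$, and (4.5) is the equation (1.3). In particular (4.4) holds at the site $0$, and the induction continues. ∎

## 5 Comments on the classification result

For the lattice (1.3) we have $B_n^-(\delta,\xi,\eta)=\xi r\delta r\eta$ with $r=(v_n-v_{n-1})^{-1}$. The operators $B_n^-(\delta,\xi,\cdot)$ thus form the algebra of left multiplications of $A$. Since $B_n^-$ is a tensor, this proves Theorem 1.2(c).

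The known lists of algebras of small dimension [20] now give the following.

**Corollary 5.1.** *Up to local point equivalence there is one nondegenerate integrable lattice for $m=1$, there are two for $m=2$ and five for $m=3$. For $m=4$ there is a continuous family.*

For $m=2$ the algebras are $\mathbb C^2$ and $\mathbb C[\varepsilon]/(\varepsilon^2)$. They give two independent scalar lattices, and the scalar lattice together with its linearization. The first noncommutative example appears at $m=3$ and comes from the triangular $2\times2$ matrices.

**Remark 5.2.** Invertibility of $B_n^\pm$ in $\delta$ alone does not suffice. Let $v_n$ solve the scalar lattice (1.3), and adjoin the equation
$$w_{n,xy}=\theta_n(w_{n+1}-2w_n+w_{n-1}),\qquad \theta_n=\frac{v_{n,x}v_{n,y}}{(v_{n+1}-v_n)(v_n-v_{n-1})}.$$
This is a lattice (1.1) with $m=2$, and its tensors $B_n^\pm$ are invertible in $\delta$.

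It is known [3, 9] that $(\log\theta_n)_{xy}=\theta_{n+1}-2\theta_n+\theta_{n-1}$. In an open chain, the second differences of $w_n$ solve the linearization of this open Toda chain. The linearized Toda integrals complete the integrals of the $v$-chain, so the lattice is integrable. It is not equivalent to (1.3), because $B_n^\pm$ do not involve the $w$-component of $\eta$.

## 6 Conclusion

The uniqueness found in [1] reflects the fact that $\mathbb C$ is the only unital algebra of dimension one. With $m$ components, nondegenerate integrable lattices (1.1) correspond one-to-one to unital associative algebras of dimension $m$. The proof uses a single reduction and a single characteristic direction, and it allows arbitrary dependence on $n$. The constant $25$ has not been optimized. Degenerate lattices, such as the one in Remark 5.2, are not classified here.

## A Appendix

We prove Theorem 1.2(b). Nondegeneracy follows from the formula for $B_n^-$ in Section 5 and its mirror.

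Consider the open chain of (1.3), and put $\Delta_n=v_{n+1}-v_n$. Let $\psi_0,\dots,\psi_{N+1}$ be $A$-valued functions, with $\psi_0$ and $\psi_{N+1}$ constant. Put $\phi_n=\Delta_n^{-1}(\psi_{n+1}-\psi_n)$ and impose the linear system
$$\psi_{n,x}=v_{n,x}\phi_{n-1},\qquad\psi_{n,y}=v_{n,y}\phi_n,\qquad1\le n\le N.\tag{A.1}$$
With $w_n=\Delta_n^{-1}v_{n,x}$ it implies
$$\phi_{0,x}=0,\qquad\phi_{n,x}=w_n(\phi_n-\phi_{n-1}),$$
$$\phi_{N,y}=0,\qquad\phi_{n-1,y}=\Delta_{n-1}^{-1}v_{n,y}(\phi_n-\phi_{n-1}).$$
The compatibility condition of (A.1) is therefore
$$\bigl(v_{n,xy}-v_{n,x}\Delta_{n-1}^{-1}v_{n,y}+v_{n,y}\Delta_n^{-1}v_{n,x}\bigr)(\phi_n-\phi_{n-1})=0,$$
and it holds by (1.3).

Define monic differential operators by
$$L_0=D_x,\qquad L_n=w_nL_{n-1}w_n^{-1}(D_x-w_n).$$
The functions $\phi_N$ arising from solutions of (A.1) form the whole kernel of $L_N$, and they do not depend on $y$. A monic operator is determined by its kernel. So the coefficients of $L_N$ are $y$-integrals.

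Let $K$ be the field of rational functions of the coordinates of $v,v_x,v_{xx},\dots$. Let $K_n\subset K$ be the $D_x$-differential subfield generated by the coordinates of $v_{n+1},\dots,v_N$ and of the coefficients of $L_n,\dots,L_N$. Then $K_0=K$, and $K_N$ consists of integrals.

Since $D_x-w_n$ is a right factor of $L_n$, the derivative $D_x^nw_n$ is a polynomial in the lower derivatives of $w_n$ and the coefficients of $L_n$. The operator $L_{n-1}$ is expressed rationally through the same quantities. Also $v_{n,x}=(v_{n+1}-v_n)w_n$. Hence $K_{n-1}$ has finite transcendence degree over $K_n$.

The ring $R(y,N)$ is spanned by derivations of $K$ that vanish on $K_N$. Its dimension is at most the transcendence degree of $K$ over $K_N$, which is finite. The lattice (1.3) is invariant under the simultaneous substitution $x\leftrightarrow y$, $n\to-n$, so $R(x,N)$ is finite-dimensional as well. ∎
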